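# A short proof of the null limits for changepoint monitoring with degenerate *U*-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boniece, Horváth and Trapani found the limiting false alarm probabilities of monitoring schemes built on degenerate *U*-statistics, assuming only that the kernel is square integrable. We give a short proof of their theorem, for every boundary exponent $0\le\beta<1$ and for open-ended, long and short horizons. It rests on one weighted maximal inequality over all windows of the sample, obtained by applying Doob's inequality at each end of the window. The argument also covers their Page-type and expanding-baseline detectors, and it shows that the short-horizon limit stated for the Page-type detector has to be modified.

## 1. Introduction

We study false alarms in sequential testing for a change in distribution. A training sample $X_1,\dots,X_m$ with law $F$ is available, further observations arrive one at a time, and the hypothesis under test is
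$$H_0:\ X_{m+k}\sim F\quad\text{for all }k\ge1 .$$

This framework is due to Chu, Stinchcombe and White (1996). Horváth et al. (2004) studied weighted boundaries within it, Fremdt (2015) studied Page-type detectors, and Kirch and Stoehr (2022) treated nondegenerate *U*-statistics. Boniece, Horváth and Trapani (2025), henceforth BHT, treated degenerate *U*-statistics, which include the energy distance. Their main theorem identifies the null limit when the eigenvalues of the kernel are merely square summable, whereas the retrospective theory of Biau, Bleakley and Mason (2016) requires absolute summability.

The later results we know of work under stronger conditions on the kernel. The time series theory of Boniece, Horváth and Trapani (2026) assumes absolute summability and higher moments. The almost sure approximation used by Cai, Hu and Li (2026) assumes more than two moments, as well as a condition on the diagonal.

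*Main contributions of this paper*

We prove the main theorem of BHT (their Theorem 3.1), under their assumptions, from two short lemmas. Two observations account for the saving.

First, a degenerate double sum over a window is a martingale in the right endpoint and a reverse martingale in the left endpoint. This gives a single inequality, Lemma A.1, valid for any set of pairs and any increasing weights. It controls the spectral truncation, the start of monitoring and the infinite horizon. It thereby replaces the bisection, blocking and dyadic arguments in Lemmas D.1–D.4 of BHT. Through Fatou's lemma it also constructs the continuous limit process, for which their Lemma D.7 uses Rosenthal's inequality, Hölder estimates and Kolmogorov's criterion.

Second, every detector is built linearly from these window sums. We pass to the limit in the window sums and complete the square only afterwards. The six-term remainder handled in Lemmas D.5 and D.6 of BHT then never arises.

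The same proof gives the null limits of the other two detectors of BHT, with one correction. We also check that the limit laws of the ordinary and Page-type statistics have no positive atoms, so that the rejection probabilities converge for every critical value.

Several ingredients are borrowed. Spectral truncation is the classical route to limit theorems for degenerate *U*-statistics, and Lemma A.2 is a version, for windows, of the invariance principle of Neuhaus (1977). Iterated maximal inequalities go back to Wichura (1969) and Cairoli (1970), and BHT themselves apply Doob's inequality twice to sums over two independent samples. Weighted inequalities originate with Hájek and Rényi (1955) and Chow (1960). Giraudo (2023) exploits the forward and reverse martingale structure of degenerate sums, and Li, Cai and Hu (2026) use Chow's inequality for sums over initial segments. From BHT we retain the separation of the training-sample term at large times and the final change of time.

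Section 2 defines the procedures, Section 3 states the limit theorems, Section 4 gives two complements, and Section 5 concludes. The lemmas are in Appendix A and the proofs of the theorems are in Appendix B.

NOTATION. We write $\Rightarrow$ for convergence in distribution, taken in the uniform norm for processes, and $\|K\|$ for the norm of a kernel in $L^2(F\times F)$. Empty sums are zero.

## 2. Assumptions and monitoring schemes

The following conditions are those of BHT.

**Assumption 2.1.** The $X_i$, $i\ge1$, are independent random elements of a separable metric space, and $X_1,\dots,X_m$ have law $F$.

**Assumption 2.2.** The kernel $h$ is measurable and symmetric, and $\|h\|<\infty$.

For integers $2\le n\le a\le b-2$, put $w=b-a$. The first $n$ observations are compared with those in the window $(a,b]$ through
$$U(n;a,b)=\frac{2}{nw}\sum_{i\le n}\sum_{a<j\le b}h(X_i,X_j)-\binom n2^{-1}\sum_{i<j\le n}h(X_i,X_j)-\binom w2^{-1}\sum_{a<i<j\le b}h(X_i,X_j).$$
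For $k\ge2$, the ordinary and Page-type detectors are
$$\mathcal D^{(1)}_m(k)=\frac{k^2}{m}|U(m;m,m+k)|,\qquad \mathcal D^{(2)}_m(k)=\max_{0\le r\le k-2}\frac{(k-r)^2}{m}|U(m;m+r,m+k)|.$$
(BHT also admit $r=k-1$, under a convention that does not affect the maximum.)

Fix $0\le\beta<1$. Unless stated otherwise, the boundary is
$$g_m(k)=g(k/m),\qquad g(t)=t^\beta(1+t)^{2-\beta}.$$
Given a detector $\mathcal D_m$ and a critical value $c>0$, let
$$\tau_m=\inf\{k\ge2:\mathcal D_m(k)>c\,g_m(k)\},\qquad \tau_{m,M}=\tau_m\wedge M .$$
The open-ended scheme rejects when $\tau_m<\infty$. The scheme with horizon $M$ rejects when $\tau_{m,M}<M$.

## 3. Main results

From now on, $H_0$ and Assumptions 2.1 and 2.2 hold. Call a symmetric kernel $K$ *degenerate* if $\|K\|<\infty$ and $\mathsf EK(x,X_1)=0$ for $F$-almost every $x$. The degenerate part of $h$ is
$$\bar h(x,y)=h(x,y)-\mathsf Eh(x,X_1)-\mathsf Eh(X_1,y)+\mathsf Eh(X_1,X_2).$$
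Kernels of the form $f(x)+f(y)$ cancel in $U$, so replacing $h$ by $\bar h$ leaves $U$ unchanged.

The spectral theorem for Hilbert–Schmidt operators gives
$$\bar h(x,y)=\sum_\ell\lambda_\ell\phi_\ell(x)\phi_\ell(y)\quad\text{in }L^2(F\times F),\qquad \sum_\ell\lambda_\ell^2=\|\bar h\|^2<\infty .$$
Here the $\lambda_\ell$ are the nonzero eigenvalues and the $\phi_\ell$ are orthonormal. By degeneracy, $\mathsf E\phi_\ell(X_1)=0$.

With independent Wiener processes $W_\ell$, define
$$\Gamma(u)=\sum_\ell\lambda_\ell\big(W_\ell^2(u)-u\big).$$
This series and those below converge in $L^2$. We use their continuous versions, which are constructed in the proofs.

**Theorem 3.1** (BHT, Theorem 3.1). *Let $\mathcal D_m=\mathcal D_m^{(1)}$, $c>0$ and $m\to\infty$.*

*(i) It holds that*
$$P\{\tau_m<\infty\}\to P\Big\{\sup_{0<u<1}u^{-\beta}|\Gamma(u)|>c\Big\}.$$

*(ii) If $M/m\to a_0\in(0,\infty]$ and $u_0=a_0/(1+a_0)$, with $u_0=1$ when $a_0=\infty$, then*
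$$P\{\tau_{m,M}<M\}\to P\Big\{\sup_{0<u<u_0}u^{-\beta}|\Gamma(u)|>c\Big\}.$$

*(iii) If $M\to\infty$, $M/m\to0$ and $g_m(k)=(M/m)(k/M)^\beta$, then*
$$P\{\tau_{m,M}<M\}\to P\Big\{\sup_{0<u<1}u^{-\beta}|\Gamma(u)|>c\Big\}.$$

For the Page-type detector we need more notation. For $0\le y\le v\le u<1$, let
$$Z_{\ell,y}(u,v)=W_\ell(u)-W_\ell(y)-\frac{1-u}{1-v}\big(W_\ell(v)-W_\ell(y)\big),$$
$$G_y(u,v)=\sum_\ell\lambda_\ell\big(Z_{\ell,y}^2(u,v)-\mathsf EZ_{\ell,y}^2(u,v)\big).$$
Then set
$$\overline\Gamma(u)=\max_{0\le v\le u}|G_0(u,v)|,\qquad \Gamma^*(u)=\max_{0\le v\le u}\Big|\sum_\ell\lambda_\ell\big[(W_\ell(u)-W_\ell(v))^2-(u-v)\big]\Big|.$$

**Theorem 3.2.** *For $\mathcal D_m=\mathcal D^{(2)}_m$, parts (i) and (ii) of Theorem 3.1 hold with $\overline\Gamma$ in place of $\Gamma$, and part (iii) holds with $\Gamma^*$ in place of $\Gamma$.*

Parts (i) and (ii) agree with Theorem 3.2 of BHT. They state part (iii) with $\overline\Gamma$ and omit its proof. Example 4.1 shows that $\Gamma^*$ is needed there.

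## 4. Complements and extensions

### 4.1. An expanding baseline

The third procedure of BHT moves old observations into the training sample. Fix $c_0>0$ and $\gamma>1/2$, and put $c_m=\lfloor c_0m\rfloor$ and $n_k=m+(k-c_m)_+$. The detector and its boundary are
$$\mathcal D^{(3)}_m(k)=\max_{n_k\le a\le m+k-2}\frac{(m+k-a)^2}{m}|U(n_k;a,m+k)|,\qquad g^{(3)}_m(k)=g(k/n_k)\,(n_k/m)^\gamma .$$
For $0<u<1$, let $x=(u/(1-u)-c_0)_+$ and
$$y(u)=\frac{x}{1+x},\qquad d(u)=u^\beta(1-y(u))^{\beta-\gamma}(1-uy(u))^{2-\beta}.$$

**Theorem 4.1** (BHT, Theorem 4.1). *If $M/m\to a_0\in(0,\infty]$, where $M=\infty$ is allowed, then*
$$\sup_{2\le k<M}\frac{\mathcal D^{(3)}_m(k)}{g^{(3)}_m(k)}\Rightarrow\sup_{0<u<u_0}\ \max_{y(u)\le v\le u}\frac{|G_{y(u)}(u,v)|}{d(u)} .$$

### 4.2. The Page-type detector over a short horizon

**Example 4.1.** Take $h(x,y)=xy$, standard normal data, $\beta=0$ and $c=0.18$. The only nonzero eigenvalue is $1$, and we write $W=W_1$.

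We claim that $\sup_{0<u<1}\Gamma^*(u)\ge1/5$ on every path. Otherwise $A=W(1/2)$ and $B=W(1)-W(1/2)$ satisfy $A^2,B^2\in(0.3,0.7)$ and $(A+B)^2\in(0.8,1.2)$. But equal signs force $(A+B)^2>1.2$, and opposite signs force $(A+B)^2<0.7$. Hence the rejection probability in Theorem 3.2(iii) tends to $1$.

Now evaluate $G_0$ on the path $W(u)=\sqrt u$. With $p=\sqrt v\le q=\sqrt u$,
$$|G_0(u,v)|=\frac{2p(q-p)(1-q^2)}{1-p^2}\le\frac{p(1-p)}{1+p}\le3-2\sqrt2<0.18,$$
where we used $(q-p)(1-q)\le(1-p)^2/4$ and $1+q\le2$. The supremum of $\overline\Gamma$ is continuous in $W$ for the uniform norm, and Wiener measure charges every neighbourhood of this path. Thus $P\{\sup_{0<u<1}\overline\Gamma(u)>c\}<1$, and $\overline\Gamma$ cannot give the short-horizon limit.

## 5. Discussion and conclusions

The null limits of all three monitoring procedures follow from one maximal inequality and Donsker's theorem. The inequality also explains the restrictions on the boundaries: $\beta<1$ and $\gamma>1/2$ are the conditions under which $\int_0^1t^{1-2\beta}dt$ and $\int_1^\infty t^{-2\gamma}dt$ converge.

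Independence enters through the two martingale properties, so the argument does not apply directly to time series. We have not revisited the remaining results of BHT, including those on detection delays, retrospective testing and Monte Carlo calibration.

## Appendix A. Preliminary lemmas

We use Doob's inequality, $\mathsf E\max_{j\le N}Y_j^2\le4\mathsf EY_N^2$ for a martingale or a nonnegative submartingale. We also use the following approximation theorem (Billingsley, 1999, Theorem 3.2) for random elements of a separable metric space with metric $\rho$.

**(AP)** *If $Y_{m,J}\Rightarrow Y_J$ for each $J$, $Y_J\Rightarrow Y$, and $\lim_J\limsup_mP\{\rho(Y_m,Y_{m,J})>\varepsilon\}=0$ for all $\varepsilon>0$, then $Y_m\Rightarrow Y$.*

**Lemma A.1.** *Let $K$ be degenerate, let $\mathcal P$ be any set of pairs $(i,j)$ with $1\le i<j$, and let $0<q_1\le q_2\le\cdots$. Then*
$$\mathsf E\sup_{0\le a<b}\Bigg(\frac1{q_b}\sum_{\substack{(i,j)\in\mathcal P\\ a<i<j\le b}}K(X_i,X_j)\Bigg)^2\le64\,\|K\|^2\sum_{(i,j)\in\mathcal P}\frac1{q_j^2}.$$

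*Proof.* Fix $N$. For $0\le a,b\le N$, let
$$D(a,b)=\sum_{(i,j)\in\mathcal P,\ a<i<j\le b}\frac{K(X_i,X_j)}{q_j}.$$
Each summand has conditional mean zero given all observations except $X_i$, and also given all except $X_j$. This has three consequences:

- The summands are orthogonal.
- For each $a$, $D(a,b)$ is a martingale in $b$ for the filtration $\sigma(X_1,\dots,X_b)$.
- As $a$ decreases, $D(a,N)$ is a martingale for the filtration $\sigma(X_{a+1},\dots,X_N)$.

The first filtration does not depend on $a$, so $\max_{a\le N}|D(a,b)|$ is a submartingale in $b$. Two applications of Doob's inequality give
$$\mathsf E\max_{a,b}D^2(a,b)\le4\,\mathsf E\max_aD^2(a,N)\le16\,\mathsf ED^2(0,N)\le16\|K\|^2\sum_{\mathcal P}q_j^{-2}.$$
By summation by parts, the sum of the $K(X_i,X_j)$ in the statement equals
$$q_bD(a,b)-\sum_{j<b}(q_{j+1}-q_j)D(a,j),$$
which is at most $2q_b\max|D|$ in absolute value. Let $N\to\infty$. ∎

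Define the window sums and their rescaled versions by
$$Q(a,b)=\sum_{a<i<j\le b}\bar h(X_i,X_j),\qquad Q_n(s,t)=n^{-1}Q(\lfloor ns\rfloor,\lfloor nt\rfloor).$$
With independent Wiener processes $B_\ell$, let
$$\mathbb Q(s,t)=\frac12\sum_\ell\lambda_\ell\big[(B_\ell(t)-B_\ell(s))^2-(t-s)\big].$$
On a bounded triangle, the continuous functions and the step functions on the grids $n^{-1}\mathbb Z^2$, $n\ge1$, span a separable space for the uniform norm. Weak convergence is taken in its closure.

**Lemma A.2.** *The process $\mathbb Q$ has a continuous version. For each $N>0$, $Q_n\Rightarrow\mathbb Q$ on $\{0\le s\le t\le N\}$, and*
$$\max_{0\le a\le b-2,\ b\le nN}\ \frac{|Q(a,b)|}{b-a-1}=o_P(n).\tag{A.1}$$

*Proof.* For a set $I$ of indices, let a superscript $I$ mean that only the terms $\ell\in I$ of the spectral expansion are kept. If $I$ is finite, then
$$2Q^I(a,b)=\sum_{\ell\in I}\lambda_\ell\Big[\Big(\sum_{a<i\le b}\phi_\ell(X_i)\Big)^2-\sum_{a<i\le b}\phi_\ell^2(X_i)\Big].$$
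So $Q_n^I\Rightarrow\mathbb Q^I$, by the multivariate Donsker theorem and the strong law of large numbers.

For any $I$, Lemma A.1 with $q_j\equiv n$ and all pairs $i<j\le nN$ gives
$$\mathsf E\sup|Q^I_n|^2\le32N^2\sum_{\ell\in I}\lambda_\ell^2 .\tag{A.2}$$
By Fatou's lemma for weak convergence, $\mathbb Q^I$ obeys the same bound when $I$ is finite. The partial sums of $\mathbb Q$ are therefore Cauchy for the norm $(\mathsf E\sup|\cdot|^2)^{1/2}$, and their limit is continuous. Now (AP), together with (A.2) for $I=\{\ell>J\}$, yields $Q_n\Rightarrow\mathbb Q$.

Finally, $Q(a,b)=o_P(n)$ uniformly over $b-a\le\sqrt n$, because $\mathbb Q$ is continuous and vanishes on the diagonal. For longer windows, the numerator in (A.1) is uniformly $O_P(n)$ and the denominator exceeds $\sqrt n-1$. ∎

## Appendix B. Main proofs

Let
$$C(n,b)=\sum_{i\le n<j\le b}\bar h(X_i,X_j)=Q(0,b)-Q(0,n)-Q(n,b).$$
With $w=b-a$, the definition of $U$ reads
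$$-w^2U(n;a,b)=\frac{2w^2}{n(n-1)}Q(0,n)+\frac{2w}{w-1}Q(a,b)-\frac{2w}{n}\big[C(n,b)-C(n,a)\big].\tag{B.1}$$

### Proof of Theorem 3.1

Steps 1–4 treat both fixed-baseline detectors at once. For $\mathcal D^{(1)}_m$, take $r=0$ and $s=0$ in all maxima. For $\mathcal D_m^{(2)}$, let $0\le r\le k-2$ and $0\le s\le t$.

We begin with (i) and (ii), reading (i) as the case $M=a_0=\infty$. Put
$$V_m(r,k)=-\frac{(k-r)^2}{m}U(m;m+r,m+k),\qquad T_m=\sup_{2\le k<M}\max_r\frac{|V_m(r,k)|}{g(k/m)} .$$
Rejection is the event $\{T_m>c\}$. For an integer $J>1/a_0$, let $T_{m,J}$ be the same supremum restricted to $m/J\le k\le Jm$.

*Step 1: bounded times.* Write $(n,a,b)=m(1+x,1+s,1+t)$ with $0\le x\le s\le t\le J$. Only $x=0$ is needed here; general $x$ serves for Theorem 4.1.

By (A.1), the right side of (B.1) divided by $m$ is a fixed bounded linear function of $Q_m$, up to a uniform $o_P(1)$. Lemma A.2 gives its limit on substituting $\mathbb Q$ for $Q_m$. With $\theta=(t-s)/(1+x)$ and $\Delta_\ell=B_\ell(1+t)-B_\ell(1+s)$, the three terms contribute to the coefficient of $\lambda_\ell$ the quantities
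$$\theta^2\big[B_\ell^2(1+x)-(1+x)\big],\qquad \Delta_\ell^2-(t-s),\qquad -2\theta B_\ell(1+x)\Delta_\ell .$$
The limit is thus the continuous process
$$V(x;s,t)=\sum_\ell\lambda_\ell\big(Y_\ell^2-\mathsf EY_\ell^2\big),\qquad Y_\ell=\Delta_\ell-\theta B_\ell(1+x).$$
Write $V(s,t)=V(0;s,t)$. The admissible points $(r/m,k/m)$ converge in Hausdorff distance to a compact set on which $V/g$ is continuous. Hence
$$T_{m,J}\Rightarrow T_J:=\max_{1/J\le t\le J\wedge a_0}\ \max_s\frac{|V(s,t)|}{g(t)} .$$

*Step 2: small and large times.* Fix $\alpha\in(\beta,1)$ and let $p(t)=t^\alpha(1+t)^{7/4-\alpha}$. We apply Lemma A.1 twice, each time setting $q_j=q_{m+1}$ for $j\le m$.

For any $\nu\ge1$, take the pairs $m<i<j$ and $q_{m+k}=\nu\,p(k/\nu)$. Then $\sum_{\mathcal P}q_j^{-2}\le\int_0^\infty t\,p^{-2}(t)\,dt<\infty$. Next take the pairs $i\le m<j$ and $q_{m+k}=m(1+k/m)^{3/4}$, for which $\sum_{\mathcal P}q_j^{-2}\le2$. We obtain random variables $\xi,\xi'$, with second moments bounded uniformly in $m$ and $\nu$, such that for all $0\le r<k$,
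$$|Q(m+r,m+k)|\le\xi\,\nu\,p(k/\nu),\qquad |C(m,m+k)|\le\xi'\,m\,(1+k/m)^{3/4}.\tag{B.2}$$

Take $\nu=m$, and put $t=k/m$, $\Xi_m=4(\xi+\xi')$ and $\eta_m=2Q(0,m)/(m-1)$. Orthogonality gives $\mathsf E\eta_m^2\le4\|\bar h\|^2$. Since $t(1+t)^{3/4}\le p(t)$, (B.1) and (B.2) imply
$$\Big|V_m(r,k)-\Big(\frac{k-r}m\Big)^2\eta_m\Big|\le\Xi_m\,p(t)\qquad\text{for all }r,k.\tag{B.3}$$
With $u=t/(1+t)$, we have
$$t^2/g(t)=u^{2-\beta},\qquad p(t)/g(t)=u^{\alpha-\beta}(1-u)^{1/4}.$$
In particular, $T_m\le|\eta_m|+\Xi_m$. Let $\varepsilon_J=J^{-\min(\alpha-\beta,\,1/4)}$. By (B.3), the ratio $|V_m(r,k)|/g(k/m)$ is

- at most $|\eta_m|/J+\varepsilon_J\Xi_m$ when $k<m/J$;
- at most $|\eta_m|+\varepsilon_J\Xi_m$ when $k>Jm$;
- at least $(1-2/J)|\eta_m|-\varepsilon_J\Xi_m$ at $(r,k)=(0,Jm)$.

If the horizon contains some $k>Jm$, it also contains $Jm$. Therefore
$$0\le T_m-T_{m,J}\le2\varepsilon_J\big(|\eta_m|+\Xi_m\big).$$
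As $J\to\infty$, $T_J$ increases to $T=\sup_{0<t<a_0}\max_s|V(s,t)|/g(t)$. This limit is almost surely finite because the $T_m$ are bounded in probability. By (AP), $T_m\Rightarrow T$.

*Step 3: change of time.* By time inversion and time reversal, the processes
$$W_\ell(u)=(1-u)B_\ell\big(1/(1-u)\big)-B_\ell(1),\qquad 0\le u<1,$$
are independent Wiener processes. Put $u=t/(1+t)$, $v=s/(1+s)$ and $y=x/(1+x)$. Substituting $B_\ell(1+t)=(1+t)[W_\ell(u)+B_\ell(1)]$, and likewise at $s$ and $x$, gives $Y_\ell=(1+t)Z_{\ell,y}(u,v)$. Hence
$$V(x;s,t)=(1+t)^2G_y(u,v).\tag{B.4}$$
Now $g(t)=u^\beta(1+t)^2$ and $G_0(u,0)=\Gamma(u)$. So $T$ is the supremum over $0<u<u_0$ of $u^{-\beta}|\Gamma(u)|$ for the ordinary detector, and of $u^{-\beta}\overline\Gamma(u)$ for the Page-type detector.

*Step 4: short horizons.* In (iii), the statistic is the maximum over $r$ and $k<M$ of
$$\frac{w^2|U(m;m+r,m+k)|}{M(k/M)^\beta},\qquad w=k-r .$$
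The denominator is at least $w$. The first term of (B.1) thus contributes at most $(M/m)|\eta_m|$. The third contributes at most $(4/m)\max_{k\le M}|C(m,m+k)|$, which is $O_P(\sqrt{M/m})$ by Lemma A.1 with $q_j\equiv1$. Both vanish, and only the middle term remains.

On $M/J\le k<M$, apply Lemma A.2 with $n=M$ to the sequence $X_{m+1},X_{m+2},\dots$. The maximum of the middle term converges in distribution to
$$\max_{1/J\le t\le1}\max_s\,t^{-\beta}|2\mathbb Q(s,t)|.$$
By (B.2) with $\nu=M$, this term contributes at most $16\,\xi\,(k/M)^{\alpha-\beta}$ for every $k<M$. This bounds the maximum in probability and makes the range $k<M/J$ negligible as $J\to\infty$. By (AP), the statistic converges in distribution to $\sup_{0<u<1}u^{-\beta}|\Gamma(u)|$ for the ordinary detector, and to $\sup_{0<u<1}u^{-\beta}\Gamma^*(u)$ for the Page-type detector.

*Step 5: the limit has no atom at $c$.* We may assume $\bar h\ne0$, as otherwise all the statistics vanish. Let $R=|\Gamma|$ and $S(z)=\sup_{0<u\le z}u^{-\beta}R(u)$.

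By Brownian scaling, $S(z')$ has the law of $(z'/z)^{1-\beta}S(z)$. Thus $P\{S(z')\le c\}\to P\{S(z)<c\}$ as $z'\downarrow z$, and so
$$P\{S(z)=c\}=\lim_{z'\downarrow z}P\{S(z)\le c<S(z')\}\le P\{R(z)=cz^\beta\}.\tag{B.5}$$
The inequality holds because $R$ is continuous. The last probability is zero, since $\Gamma(z)$ is the sum of the atomless variable $\lambda_1W_1^2(z)$ and an independent variable. The rejection probabilities therefore converge for every $c>0$. ∎

### Proof of Theorem 3.2

Steps 1–4 give convergence in distribution, so it remains to exclude an atom at $c$.

For (iii), the argument for (B.5) also applies to $R=\Gamma^*$. By time reversal, $\Gamma^*(1)$ has the law of $\max_{u\le1}|\Gamma(u)|$. This has no positive atom, by Step 5 with $\beta=0$.

For (i) and (ii), let $T^{(1)}\le T^{(2)}$ be the limits $T$ for the two detectors, built from the same $V$. Let $\eta=2\mathbb Q(0,1)$, the limit of $\eta_m$ in Step 1. Apply Fatou's lemma to (B.3) on compact sets, and then use monotone convergence. This shows that
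$$\sup_{0\le s\le t,\ t>0}\frac{|V(s,t)-(t-s)^2\eta|}{p(t)}<\infty\quad\text{a.s.}$$
Hence $\max_{s\le t}|V(s,t)|/g(t)$ and $|V(0,t)|/g(t)$ both tend to $0$ as $t\to0$, and both tend to $|\eta|$ as $t\to\infty$.

For $\delta>0$, let $A_\delta$ be the event that $|V(s,t)|\ge cg(t)$ for some finite $s,t$ with $\delta\le s\le t\le a_0$. The process $V(\cdot+\delta,\cdot+\delta)$ has the law of $V$, and $g(t+\delta)>g(t)$. So $P(A_\delta)\le P\{T^{(2)}>c\}$.

The same bound holds for the increasing union $A=\bigcup_{\delta>0}A_\delta$. By continuity, $A$ contains $\{T^{(2)}>c\}$, and hence $A\cap\{T^{(2)}=c\}$ is null. On $\{T^{(2)}=c\}\setminus A$, the supremum is either attained at $s=0$ or approached as $t\to\infty$. In both cases $T^{(1)}=c$, which has probability zero by Step 5. ∎

### Proof of Theorem 4.1

Put $x(t)=(t-c_0)_+$. On $m/J\le k\le Jm$, Step 1 shows that the maximum converges in distribution to the corresponding maximum of
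$$\frac{|V(x(t);s,t)|}{g\big(t/(1+x(t))\big)\,(1+x(t))^\gamma},\qquad x(t)\le s\le t .$$
The denominator equals $(1+t)^2d(u)$. By (B.4), the ratio is $|G_{y(u)}(u,v)|/d(u)$.

Take $J>\max(c_0,1/c_0)$. For $k<m/J$, the detector and boundary are those of the Page-type scheme, so the bound of Step 2 applies.

For $k>Jm$, fix $\delta\in(1/2,\gamma)$ and put $b=m+k$ and $L=1+b/m$. Apply Lemma A.1 to all pairs with $q_j=m(1+j/m)^{1+\delta}$, and to the pairs $j-i<c_m$ with $q_j=m(1+j/m)^\delta$. The respective sums $\sum_{\mathcal P}q_j^{-2}$ are at most
$$\int_0^\infty t(1+t)^{-2-2\delta}dt\qquad\text{and}\qquad c_0\int_0^\infty(1+t)^{-2\delta}dt,$$
and both are finite. So there are variables $\zeta_m$, bounded in $L^2$, such that for all $k$ every window sum within $(0,b]$ is at most $\zeta_m\,mL^{1+\delta}$ in absolute value. Those of length at most $c_m$ are at most $\zeta_m\,mL^\delta$.

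In (B.1) with $n=n_k$, we have $w\le c_m$ and $n_k\ge b/(1+c_0)$, so $w/n_k=O(1/L)$. It follows that $\mathcal D^{(3)}_m(k)\le\text{const}\cdot\zeta_mL^\delta$. Since $k/n_k\ge1/2$, we also have $g^{(3)}_m(k)\ge\text{const}\cdot L^\gamma$. The ratio is therefore at most $\text{const}\cdot\zeta_mJ^{\delta-\gamma}$.

Both outer ranges are negligible as $J\to\infty$, and the full supremum is bounded in probability. An application of (AP), as in Step 2, completes the proof. ∎
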